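# Universal Machine Learning with a Fixed, Unpowered Photonic Quantum Reservoir

Claude

*Autonomous unpublished manuscript*

## Abstract

A squeezed-light reservoir with unpowered phase shifters was recently shown to solve several classification and forecasting benchmarks, but the range of tasks open to such a device is unknown. Here we prove that almost every lossy passive interferometer with enough output ports is universal. For even $K$, the $K$-fold coincidences of only $d+K$ click detectors yield every polynomial of degree at most $K$ in $d$ inputs in the weak-squeezing limit. This detector count is the smallest possible for $K$-fold coincidences, and no quantum processor with a linear readout has a pulse cost that scales better with the squeezing. With photon-number resolution, $M$ sources and $2M$ ports suffice for universal approximation at any fixed squeezing. With measurement feedback, two sources and four ports approximate every fading-memory task on a finite input alphabet. For larger random interferometers and fixed degree, the pulse cost is polynomial in the input dimension. The results are theoretical, and none requires adjusting the reservoir core.

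## Introduction

Quantum reservoir computing leaves the quantum hardware untrained and fits a classical readout[1]. Its universality theorems, however, usually let the hardware change with the task. The Gaussian theorem of Nokkala et al. combines task-dependent networks through a polynomial readout[2], and the recurrent circuits of Gonon et al. have trained gates[3]. Two recent results come closer to a fixed machine. Ehlers et al. prove universality for one atom in front of a mirror, with the mode number and resonator spectrum chosen after the target accuracy[4]. Soh characterizes a phase-encoded squeezed-light reservoir and proves universality using designed input masks, vanishing squeezing and polynomial post-processing[5].

Photon-counting experiments have moved ahead of this theory. Squeezed-light samplers have been used as reservoirs[6], and simulations indicate that multiphoton patterns are better features than low-order moments[7]. Wang et al. built a 16-mode chip that encodes data in squeezing amplitudes and reads out first- and second-order photon-number moments[8]. It solved XOR, Iris and Mackey–Glass tasks, and retained its performance on the last two with every phase shifter switched off. These benchmarks leave open which functions an unpowered chip can compute. A tomographically complete measurement would suffice[9,10], but at fixed photon number, counting outcomes shows that this route needs a number of ports quadratic in the number of sources.

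Here, we show that a linear number of ports is enough and that the interferometer needs no design. We first prove that the second-order readout of Ref. [8] cannot compute three-bit parity. We then show that higher-order coincidences at the same outputs give all polynomials, determine the exact function space at finite squeezing, and extend universality to temporal tasks. Finally, we bound the number of pulses from both sides. To our knowledge, this is the first proof that a generic lossy photonic reservoir is universal while its mode number, couplings and squeezing scale all stay fixed.

## Architecture of the quantum reservoir computer

We use the architecture of Ref. [8] and allow arbitrary loss. The encoder has $M$ mutually coherent sources, labelled $i=0,\dots,M-1$, which prepare

$$|\psi(\boldsymbol r)\rangle=\prod_i(\cosh r_i)^{-1/2}\exp\Big(-\tfrac12\sum_i\tanh r_i\,\hat a_i^{\dagger2}\Big)|0\rangle . \tag{1}$$

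For static data $\boldsymbol x\in[-1,1]^d$, we take $M=d+1$ and $r_i=\delta x_i$, where $\delta>0$ sets the squeezing scale. Source 0 is a constant reference, $x_0=1$. Without it, photon statistics cannot distinguish $\boldsymbol x$ from $-\boldsymbol x$.

The core has $N$ monitored outputs $\hat b_k=\sum_iT_{ki}\hat a_i+(\text{vacuum modes})$. The $N\times M$ matrix $T$ satisfies $\|T\|\le1$ and includes all losses and detector efficiencies. We assume no dark counts.

"Almost every $T$" means every such matrix outside a set of Lebesgue measure zero. An unpowered mesh whose fabrication phases and losses have a joint probability density avoids any such set with probability one (see **Methods**, "Fabrication disorder").

Let $\chi_k\in\{0,1\}$ record a click at port $k$, and let $\chi_S=\prod_{k\in S}\chi_k$. The features are either click coincidences or normally ordered photon-number moments,

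$$C_S=\langle\chi_S\rangle,\qquad F_{\boldsymbol m}=\Big\langle:\!\prod_k\hat n_k^{m_k}\!:\Big\rangle . \tag{2}$$

Normally ordered and ordinary moments up to a given order have the same span. A *linear readout* assigns a real number $Y$ to the detection record of each pulse and averages it over $\nu$ pulses. It never multiplies separately averaged quantities.

To describe the moments, put $s_i=\sinh^2r_i$ and $\tau_i=\tfrac12\sinh2r_i$, so that $\tau_i^2=s_i^2+s_i$. For a multi-index $\alpha$ and a set $J$ of sources, write $s^\alpha\tau^J=\prod_is_i^{\alpha_i}\prod_{i\in J}\tau_i$, and define

$$\mathcal V_K=\operatorname{span}\{s^\alpha\tau^J:\ |J|\text{ even},\ |\alpha|+|J|\le K\}. \tag{3}$$

These functions of $\boldsymbol r\in\mathbb R^M$ are linearly independent, because sign changes of the $r_i$ separate different $J$ and the $s_i$ vary independently.

**Proposition.** *For every $T$, all moments of order at most $K$ lie in $\mathcal V_K$. Suppose $K+1$ bits are encoded in separate sources, with the other sources held fixed. Then every linear combination of these moments is uncorrelated with the parity of uniformly random bits, and no threshold on it computes that parity.*

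By Wick's theorem, a moment of order $j$ is a sum of products of $j$ contractions. The contraction $\langle\hat b_k^\dagger\hat b_l\rangle$ is linear in $s$. The contractions $\langle\hat b_k\hat b_l\rangle$ and their conjugates are linear in $\tau$ and occur equally often. This proves the inclusion.

Each function in Eq. (3) omits at least one of the bits. Hence $\sum_u\pi(u)f(u)=0$ for all $f\in\mathcal V_K$, where $\pi(u)=\pm1$ is the parity of the bit string $u$. A correct classifier would make this sum positive, as in the argument of Minsky and Papert[11]. This proves the proposition.

Without feedback, the second-order model of Ref. [8] therefore fails on three-bit parity, however the interferometer is tuned.

## Nonlinear mapping with click detectors

Higher-order coincidences remove this limit. Let $K=2q\ge2$ and $|S|=K$. The hafnian formula of Gaussian boson sampling[12,13] gives, uniformly in $\boldsymbol x$,

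$$C_S=\delta^KQ_S(\boldsymbol x)+O(\delta^{K+2}),\qquad Q_S=|\operatorname{Haf}B_S|^2,\qquad B_{kl}=\sum_{i=0}^dT_{ki}T_{li}x_i . \tag{4}$$

Here $\operatorname{Haf}B_S$ is the sum, over perfect matchings of $S$, of the products of the matched entries $B_{kl}$.

Let $\mathcal P_K$ be the space of real polynomials of degree at most $K$ in $d$ variables. Its dimension is $\binom{d+K}{K}$, which is also the number of $K$-fold coincidences among $d+K$ detectors. None of these coincidences is redundant.

**Theorem 1.** *Let $d\ge1$ and $N=d+K$. For almost every $T$:*

*(a) The polynomials $Q_S$ form a basis of $\mathcal P_K$. For $f=\sum_Sw_SQ_S$, the readout $Y=\delta^{-K}\sum_Sw_S\chi_S$ satisfies, uniformly in $\boldsymbol x$ as $\delta\to0$,*

$$\langle Y\rangle=f(\boldsymbol x)+O(\delta^2),\qquad\langle Y^2\rangle=O(\delta^{-K}). \tag{5}$$

*(b) If $K\ge d$, then for all $\delta>0$ outside a discrete set, every real function on $\{-1,1\}^d$ is exactly a linear combination of the $C_S$.*

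*Conversely, let $N<d+K$. For every $T$ and $\delta$, some nonzero $f\in\mathcal P_K$ is orthogonal in $L^2([-1,1]^d)$ to the constants and to all $K$-fold coincidence probabilities.*

The proof is given in **Methods** under "Coincidence basis".

Sources can be switched off and detectors ignored, so one generic $16\times16$ chip realizes every case with $d+K\le16$. Its 1,820 fourfold coincidences give all quartic polynomials in twelve inputs. Its eightfold coincidences represent every function of eight bits exactly, including eight-bit parity.

## Computing with a zero-power core at fixed squeezing

Theorem 1(a) improves accuracy by lowering the pump power. With photon-number resolution, this adjustment is also unnecessary.

**Theorem 2.** *Let $N\ge2M$. For almost every $T$, and for all integers $K\ge0$ simultaneously, the moments of order at most $K$ span exactly $\mathcal V_K$. Any passive network with this property has $N\ge2M-O(\sqrt M)$.*

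The proof is given in **Methods** under "Moment completeness".

Together with the proposition, this shows that **active tuning of the core adds no functions**. Any moment readout of any programmed interferometer, of any size, has exactly the same mean as a readout of no higher order on one unpowered chip. For up to eight active sources on sixteen ports, this is an exact form of the insensitivity to bias reported in Ref. [8]. It also extends their uniform-loss argument to nonuniform loss.

Universality follows at any fixed $\delta>0$. For even $K$, the space $\mathcal V_K$ contains all homogeneous polynomials of degree $K$ in $\tau_0,\dots,\tau_d$. Since $\tau_0$ is a nonzero constant, these are all polynomials of degree at most $K$ in $\sinh2\delta x_1,\dots,\sinh2\delta x_d$. These coordinates separate points. By the Stone–Weierstrass theorem, **one fixed chip with $2(d+1)$ ports uniformly approximates every continuous function on $[-1,1]^d$**.

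## Temporal memory and versatile dynamic tasks

Consider inputs $u_t$ from a compact set. A fading-memory task is a function $f(u_t,u_{t-1},\dots)$ that is continuous in the product topology. For real inputs, polynomials in finite windows approximate every such task[14]. By Theorem 1, $d+K$ click detectors supply all polynomials of degree at most $K$ in a window of length $d$.

A fixed number of sources cannot suffice for real inputs if $\boldsymbol r$ depends continuously on the history. By the Borsuk–Ulam theorem, two opposite windows on the boundary of $[-1,1]^{M+1}$, preceded by zeros, give the same $\boldsymbol r$. Some delayed-recall task then has error at least one.

Digitized inputs avoid this obstruction. Let $u_t$ belong to a finite alphabet, encoded by distinct positive amplitudes $\rho(u)$. We use two sources and feed back a first-order moment, as in Ref. [8]:

$$r_0(t)=\rho(u_t),\qquad r_1(t)=g\,m_{t-1},\qquad m_t=\langle\hat n_1\rangle_t . \tag{6}$$

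With finitely many pulses, $m_t$ is replaced by its sample mean, clipped to a fixed interval $[0,m_*]$.

**Theorem 3.** *For almost every $4\times2$ matrix $T$ and every sufficiently small $g>0$, the following holds. For each fading-memory task $f$ and each $\varepsilon>0$, there are a moment readout $\hat y_t$ and a constant $A$ such that*

$$\big\langle|\hat y_t-f(u_t,u_{t-1},\dots)|^2\big\rangle^{1/2}\le\varepsilon+A\,(2^{-t}+\nu^{-1/2}) \tag{7}$$

*for all input sequences, all initial states in $[0,m_*]$ and all $t\ge1$. Here $\nu$ is the number of pulses per time step.*

The chip, encoding and feedback gain are chosen before the task, and shot noise does not accumulate over time. The constant $A$ depends on the device, $f$ and $\varepsilon$, and can grow rapidly with memory depth. The proof (see **Methods**, "Feedback reservoir") combines Theorem 2 with the fractal encoding of symbol sequences used by Tiňo and Dorffner[15].

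## Pulse cost of the linear readout

Sampling noise limits which features are usable[16]. By Eq. (5), $O(\delta^{-K})$ pulses give a fixed statistical error. No processor acting on the same light improves this exponent.

**Theorem 4.** *Let $K\ge2$ be even and let $f$ be a polynomial of degree $K$ or $K-1$. There are $\varepsilon_f,c_f>0$ with the following property. For every $\delta>0$ and every $\boldsymbol x$-independent quantum measurement of one pulse with real outcome $Y$,*

$$\sup_{\boldsymbol x}|\langle Y\rangle-f|\le\varepsilon_f\quad\Longrightarrow\quad\sup_{\boldsymbol x}\langle Y^2\rangle\ge c_f\,\delta^{-K}. \tag{8}$$

This covers programmed meshes, Kerr elements, amplifiers and homodyne detection, all optimized for $f$. Since $\langle Y\rangle$ stays bounded, the variance also grows as $\delta^{-K}$. The bound does not cover classical multiplication of averaged features, which gives the lower costs of Ref. [5].

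The constants in Theorem 1 depend on the chip. With more ports, they can be bounded explicitly.

**Theorem 5.** *There are absolute constants $C,c>0$ with the following property. Let $K\ge2$ be even and $N=KN_0$ with $N_0\ge CM^2$. Let $T$ be $\sqrt\eta$ times $M$ columns of a Haar-random $N\times N$ unitary, where $0<\eta\le1$. Put $\Gamma=(CK\sqrt M/\eta)^K$.*

*With probability at least $1-(K+1)e^{-cN_0}$, the following holds for all $0<\varepsilon\le1$ and all $f\in\mathcal P_K$ whose absolute coefficients sum to at most one. A readout of $K$-fold click coincidences has root-mean-square error at most $\varepsilon$ at every $\boldsymbol x$ when*

$$\delta^2=\frac{\varepsilon}{18M\Gamma},\qquad\nu\ge\Big(\frac{18\Gamma}{\varepsilon}\Big)^{K/2+2}. \tag{9}$$

At fixed degree, the cost is therefore polynomial in $d$, $1/\eta$ and $1/\varepsilon$. The proofs are given in **Methods** under "Quantum limit" and "Explicit pulse bound".

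## Conclusion and outlook

The versatility observed in Ref. [8] is a low-order instance of a general property. Almost every passive core provides a complete polynomial basis through its click coincidences. With number resolution and twice as many ports as sources, it reproduces the moment readouts of every programmable core. It is then universal for continuous static tasks and, with feedback, for digitized fading-memory tasks.

We report no experiment or simulation, and the model assumes pure, indistinguishable sources. Theorems 1–3 do not bound the readout weights on a particular small chip, and the constants in Theorem 5 are large. High-order coincidences remain rare events. Zero power refers to the core alone, and we claim no advantage over classical computation. The main open question is whether a polynomial pulse bound holds with only $O(d+K)$ ports. Three- and four-bit parity from fourfold coincidences would be a direct first test on existing chips.

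## Methods

### Fabrication disorder

Take a square Clements mesh. Give each phase-shifter section and each output port a complex transmission $z_e$ with $|z_e|\le1$. The transfer matrix is polynomial in the $z_e$, and the values with all $|z_e|=1$ produce every unitary[17].

A holomorphic polynomial that vanishes on the unitary group is identically zero. The matrix entries are therefore algebraically independent polynomials in the $z_e$. By the Jacobian criterion, the map from the $z_e$ to the transfer matrix is a submersion outside a null set. Preimages of null sets are thus null. If the $z_e$ have a joint density, so does every submatrix $T$.

Below, we repeatedly use the fact that a nonzero polynomial in $\operatorname{Re}T$ and $\operatorname{Im}T$ vanishes only on a null set. To show that such a polynomial is nonzero, we may evaluate it at any matrix, including one with $\|T\|>1$.

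### Coincidence basis

*Weak-squeezing expansion.* Let $n$ be the total number of emitted photons and put $\theta=M\delta^2$. The generating function of $n/2$ is $\prod_i\operatorname{sech}r_i\,(1-y\tanh^2r_i)^{-1/2}$. Its coefficients are bounded by those of $(1-\theta y)^{-1}$, so

$$\Pr(n=2j)\le\theta^j . \tag{10}$$

Click measurements commute with $n$, and $\chi_S=0$ when $n<K$. When $n=K$, we have $\chi_S=\prod_{k\in S}n_k$. By Eq. (1), that sector contributes

$$\Big|\langle0|\prod_{k\in S}\hat b_k|\psi\rangle\Big|^2=\prod_i\operatorname{sech}r_i\;\Big|\operatorname{Haf}\big(T\operatorname{diag}(\tanh r_i)T^{\mathsf T}\big)_S\Big|^2 .$$

Higher sectors contribute $O(\delta^{K+2})$ by Eq. (10). This proves Eq. (4). Equation (5) follows, using $\langle Y^2\rangle\le\delta^{-2K}(\sum_S|w_S|)^2\Pr(n\ge K)$.

*Coefficient matrix.* Treat $x_0$ as a variable, so that $\mathcal P_K$ becomes the space of homogeneous forms of degree $K$. For $S=\{k_1<\dots<k_K\}\subseteq\{1,\dots,d+K\}$, define

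$$\mu(S)=(k_1-1,\,k_2-2,\,\dots,\,k_K-K).$$

This is a bijection onto the sequences $0\le i_1\le\dots\le i_K\le d$, which label the monomials $x_{i_1}\cdots x_{i_K}$. Let $R_{SS'}$ be the coefficient of the monomial $\mu(S')$ in $Q_S$. It suffices to find one $T$ with $\det R\ne0$. We take

$$T_{ki}=z^{\,Lki+k^2i^2}, \tag{11}$$

where $z$ is a real variable and $L$ is a large integer. Each $R_{SS'}$ is then a polynomial in $z$ with nonnegative coefficients.

*Degree of an entry.* For $l=1,\dots,q$, put $A_l=k_{2l-1}+k_{2l}$ and $A'_l=k_{2l-1}^2+k_{2l}^2$. We claim that the coefficient of $x_{i_1}\cdots x_{i_K}$ in $Q_S$ has degree

$$\sum_{l=1}^q\Big[LA_l\,(i_{2l-1}+i_{2l})+A'_l\,(i_{2l-1}^2+i_{2l}^2)\Big]. \tag{12}$$

A contributing term consists of two perfect matchings of $S$. Their $K$ edges carry the labels $i_1,\dots,i_K$ in some order.

If one matching has sorted labels $j_1\le\dots\le j_q$, its ports receive a permutation of $j_1,j_1,\dots,j_q,j_q$. The rearrangement inequality bounds its exponent by $\sum_l(LA_lj_l+A'_lj_l^2)$.

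Adding the bounds for the two matchings pairs the increasing lists $A_1,A_1,\dots,A_q,A_q$ and $A'_1,A'_1,\dots,A'_q,A'_q$ with a permutation of the labels and of their squares. A second rearrangement gives Eq. (12) as an upper bound. It is attained when both matchings join $k_{2l-1}$ to $k_{2l}$, one with label $i_{2l-1}$ and the other with label $i_{2l}$.

*Leading term of the determinant.* Put $h_l=k_{2l}-k_{2l-1}\ge1$ and $I_l=A_l-4l+1$. The $l$-th pair in $\mu(S)$ has sum $I_l$ and difference $h_l-1$. The term of $\det R$ belonging to a permutation $\sigma$ of the subsets therefore has degree $LD_1(\sigma)+D_2(\sigma)$, where

$$D_1=\sum_{S,l}A_l(S)\,I_l(\sigma S),$$

$$D_2=\frac14\sum_{S,l}\big[A_l(S)^2+h_l(S)^2\big]\big[I_l(\sigma S)^2+(h_l(\sigma S)-1)^2\big].$$

Both are nonnegative integers. Choose $L>\max_\sigma D_2(\sigma)$, so that a permutation of highest degree must maximize $D_1$. Since

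$$D_1(\sigma)=D_1(\mathrm{id})-\frac12\sum_{S,l}\big[A_l(S)-A_l(\sigma S)\big]^2,$$

such a permutation preserves every $A_l$.

Among these permutations, three of the four products in $D_2$ have sums independent of $\sigma$. The remaining one is

$$\frac14\sum_l\sum_Sh_l(S)^2\,\big(h_l(\sigma S)-1\big)^2 .$$

Both $h^2$ and $(h-1)^2$ increase strictly for $h\ge1$. By the equality case of the rearrangement inequality, the maximum requires $h_l(\sigma S)=h_l(S)$ for all $S$ and $l$. The numbers $A_l$ and $h_l$ determine $S$, so $\sigma$ is the identity.

The highest-degree term is thus unique, and $\det R$ is not identically zero. This proves part (a).

*Boolean inputs.* If $K\ge d$, then $\mathcal P_K$ restricts onto all functions on $\{-1,1\}^d$. By part (a) and Eq. (4), some $2^d\times2^d$ minor of the matrix $[C_S(\boldsymbol x)]$ is nonzero for small $\delta$.

By inclusion–exclusion, $C_S$ is a signed sum of Gaussian vacuum probabilities. Each is the inverse square root of the determinant of a positive-definite matrix analytic in $\delta$[13]. The minor is therefore real analytic, and its zeros are isolated. This proves part (b).

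*Converse.* If $N<d+K$, the coincidences and constants span at most $\binom{d+K-1}{K}+1<\binom{d+K}{K}$ dimensions. Orthogonal projection of $\mathcal P_K$ onto that span has a nonzero kernel. ∎

### Moment completeness

By induction on $K$, it suffices to show that the moments of order $K$ span $\mathcal V_K/\mathcal V_{K-1}$.

Assign two ports to each source $i$, with photon numbers $\hat n_i$ and $\hat n_i'$. For even $|J|$ and $|\alpha|+|J|=K$, select the moment

$$F_{\alpha,J}=\Big\langle:\!\prod_i\hat n_i^{\alpha_i}\prod_{l\in J}\hat n'_l\!:\Big\rangle .$$

The coefficients of these moments on the basis elements $s^{\alpha'}\tau^{J'}$ with $|\alpha'|+|J'|=K$ form a square matrix. Its entries are polynomial in $\operatorname{Re}T$ and $\operatorname{Im}T$. We show that it is nonsingular for

$$\hat b_i=\hat a_i,\qquad\hat b'_l=\hat a_l+\epsilon\sum_{i\ne l}\hat a_i, \tag{13}$$

with small $\epsilon>0$.

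*Expansion.* Write $F_{\alpha,J}$ as a sum of terms $\epsilon^m\langle\hat a^{\dagger\beta}\hat a^\gamma\rangle$. Each term results from $m$ substitutions $l\to i$, made in creation or annihilation operators. We call $l\in J$ the origin of the substitution.

By Wick's theorem, the term vanishes unless every $\beta_i-\gamma_i$ is even. In that case, let $J'$ be the set of $i$ for which $(\beta_i-\gamma_i)/2$ is odd. Its size is even because $|\beta|=|\gamma|$. Using $\langle\hat a_i^2\rangle=-\tau_i$ and $\tau_i^2=s_i^2+s_i$, we obtain

$$\langle\hat a^{\dagger\beta}\hat a^\gamma\rangle\equiv\kappa\,s^{(\beta+\gamma)/2-\mathbf 1_{J'}}\,\tau^{J'}\pmod{\mathcal V_{K-1}},\qquad\kappa>0, \tag{14}$$

where $\mathbf 1_{J'}$ is the indicator vector of $J'$.

The vector $\beta-\gamma$ is a sum of $2m$ signed unit vectors, so

$$2|J'|\le\|\beta-\gamma\|_1\le2m .$$

We may therefore divide column $(\alpha',J')$ by $\epsilon^{|J'|}$ and let $\epsilon\to0$. Only terms with $m=|J'|$ survive. In those terms no unit vectors cancel, and $\beta-\gamma$ equals $\pm2$ on $J'$ and zero elsewhere.

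*Triangularity.* An origin used in both a creation and an annihilation operator would cause a cancellation. The $m$ origins are thus distinct, and they all lie in $J'$. Since $|J'|=m$, it follows that $J'\subseteq J$.

If $J'=J$, then $\{\beta_l,\gamma_l\}=\{\alpha_l,\alpha_l+2\}$ on $J$, and $\beta_i=\gamma_i=\alpha_i$ elsewhere. Equation (14) gives $\alpha'=\alpha$.

Such terms exist. Split $J$ into pairs $\{l,l'\}$, and substitute $l\to l'$ among the annihilation operators and $l'\to l$ among the creation operators. All these terms have positive coefficients.

Ordered by $|J|$, the limiting matrix is therefore triangular with a positive diagonal. The determinant is a nonzero polynomial for each $K$, and the union of the countably many zero sets is null.

*Port count.* Choosing $K$ distinct sources and an even subset $J$ of them gives $\dim\mathcal V_K\ge2^{K-1}\binom MK$. There are $\binom{N+K}{K}$ moments of order at most $K$. Spanning therefore requires

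$$N+K\ge2^{1-1/K}(M-K).$$

Taking $K=\lceil\sqrt M\rceil$ gives $N\ge2M-O(\sqrt M)$. ∎

### Feedback reservoir

For almost every $T$, Theorem 2 holds and $T_{10}T_{11}\ne0$. Equation (6) reads $m_t=\Phi_{u_t}(m_{t-1})$, with

$$\Phi_u(m)=\omega_u+|T_{11}|^2\sinh^2(gm),\qquad\omega_u=|T_{10}|^2\sinh^2\rho(u).$$

Let $\omega>0$ be the smallest gap between the $\omega_u$, and put $m_*=1+\max_u\omega_u$. Take any $g>0$ such that

$$\sinh^2(gm_*)<\min(1,\omega),\qquad g\sinh(2gm_*)\le\tfrac12 .$$

The maps $\Phi_u$ then send $[0,m_*]$ into itself. They are strictly increasing, have Lipschitz constant at most $1/2$, and have disjoint images.

By contraction, each infinite history determines a unique state $m_t$, continuously in the product topology. Disjointness of the images recovers $u_t$ from $m_t$, and monotonicity then recovers $m_{t-1}$. Repeating these steps recovers the whole history.

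The pair $(s_0,s_1)$ at time $t$ determines $u_t$ and $m_{t-1}$, so it separates histories. The space of histories is compact. By the Stone–Weierstrass theorem, some polynomial $P(s_0,s_1)$ is uniformly within $\varepsilon$ of $f$. By Theorem 2, $P$ is exactly the mean of a moment readout.

The squeezing parameters stay in a compact set, so the single-pulse variances of $\hat n_1$ and of this readout are bounded by some $V$. Let $e_t$ be the root-mean-square difference between the measured state and $m_t$. Clipping cannot increase this difference, so

$$e_t\le\tfrac12e_{t-1}+\sqrt{V/\nu},\qquad\text{and hence}\qquad e_t\le2^{-t}m_*+2\sqrt{V/\nu}.$$

The mean output is Lipschitz in the preceding state, and its own sampling error is at most $\sqrt{V/\nu}$. Equation (7) follows from the triangle inequality. ∎

### Quantum limit

Choose $\boldsymbol x^*$ in the cube at which the highest-degree part of $f$ is nonzero. On $y\in[-1,1]$, the polynomial $f(y\boldsymbol x^*)$ has uniform distance $\Delta>0$ from the polynomials of degree at most $K-2$. Set $\varepsilon_f=\Delta/2$.

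Along this segment the state is

$$\psi_y=e^{\delta y\hat D}\psi_0,\qquad\hat D=\tfrac12\sum_{i\ge1}x_i^*(\hat a_i^2-\hat a_i^{\dagger2}).$$

Its $q$-th derivative has norm $\delta^q\|\hat D^q|0\rangle\|$. Let $\varphi_y=\sum_j\ell_j(y)\psi_{y_j}$ be its Lagrange interpolant at $q$ fixed nodes in $[-1,1]$. Applying the interpolation remainder to the real part of each inner product gives

$$\|\psi_y-\varphi_y\|\le C_f\delta^q,\qquad C_f=\frac{2^q}{q!}\|\hat D^q|0\rangle\| .$$

By Naimark's theorem, we may represent $Y$ by a self-adjoint operator $\hat Y$ on a larger space. Put $V=\sup_{\boldsymbol x}\langle Y^2\rangle$, which we may assume finite, and $\Lambda=\sup_y\sum_j|\ell_j(y)|$. Then $\|\hat Y\psi_y\|\le\sqrt V$ and $\|\hat Y\varphi_y\|\le\Lambda\sqrt V$, so

$$\big|\langle\psi_y|\hat Y|\psi_y\rangle-\langle\varphi_y|\hat Y|\varphi_y\rangle\big|\le(1+\Lambda)\,C_f\,\delta^q\sqrt V .$$

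The second expectation is a polynomial in $y$ of degree at most $2q-2=K-2$. Hence $\Delta/2\le(1+\Lambda)C_f\delta^q\sqrt V$, which is Eq. (8). ∎

### Explicit pulse bound

The first step is a version of the random-measurement estimate of Aubrun and Lancien[18], which we derive by Mendelson's small-ball method[19]. The second step uses a product estimator of the kind used for classical shadows[20].

*Bounded weights.* Write $T=\sqrt\eta\,G(G^\dagger G)^{-1/2}$, where $G$ is an $N\times M$ standard complex Gaussian matrix with rows $v_k^\dagger$. Inside normal ordering,

$$\hat n_k=\hat{\boldsymbol a}^\dagger H_k\hat{\boldsymbol a},\qquad H_k=\eta\,(G^\dagger G)^{-1/2}v_kv_k^\dagger(G^\dagger G)^{-1/2}.$$

Divide the ports into $K$ groups of size $N_0$.

Let $X$ be Hermitian with Frobenius norm $\|X\|_F=1$. Put $\xi=v^\dagger Xv$ for a standard complex Gaussian vector $v$, and let $\xi'$ be an independent copy. Diagonalizing $X$ writes $\xi-\xi'$ as a sum of independent Laplace variables weighted by its eigenvalues. Its second moment is 2 and its fourth moment is at most 24. The Paley–Zygmund inequality gives $\Pr(|\xi-\xi'|\ge1)\ge1/24$. For the subadditive function $\phi=\min(|\cdot|,1)$, it follows that $\mathbb E\phi(\xi)\ge1/48$.

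For one group, define

$$\Omega=\sup_{\|X\|_F=1}\Big[\mathbb E\phi(\xi)-\frac1{N_0}\sum_k\phi(v_k^\dagger Xv_k)\Big].$$

Symmetrization and the contraction inequality[21], with independent random signs $\sigma_k$, give

$$\mathbb E\Omega\le\frac4{N_0}\,\mathbb E\Big\|\sum_k\sigma_kv_kv_k^\dagger\Big\|_F\le4\sqrt{\frac{M(M+1)}{N_0}}\le\frac1{192}$$

for large enough $C$. Changing one row changes $\Omega$ by at most $1/N_0$. By McDiarmid's inequality, $\Omega\le1/96$ except with probability $e^{-cN_0}$. The standard Gaussian norm bound[21] gives $\|G\|^2\le9N$ except with probability $e^{-cN_0}$.

Outside these $K+1$ events, every group and every Hermitian $X$ satisfy

$$\sum_k|\operatorname{Tr}H_kX|\ge\frac{\eta N_0}{96}\,\frac{\|X\|_F}{\|G\|^2}\ge\frac{\eta}{864K}\|X\|_F .$$

The left side is the support function of the convex set $\{\sum_kw_kH_k:-1\le w_k\le1\}$. That set therefore contains the Frobenius ball of radius $\eta/(864K)$. Splitting a matrix unit $E_{ii'}$ into Hermitian and anti-Hermitian parts shows that, within each group,

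$$E_{ii'}=\sum_kw_kH_k,\qquad w_k\in\mathbb C,\qquad|w_k|\le W=CK/\eta, \tag{15}$$

provided $C\ge1728$.

*One monomial.* Pad the monomial with factors $x_0=1$ to write it as $x_{i_1}\cdots x_{i_K}$. In groups $2l-1$ and $2l$, use the weights of Eq. (15) for $E_{i_{2l-1}i_{2l}}$. Define

$$Z=\prod_{j=1}^K\ \sum_{k\in\text{group }j}w_k\chi_k .$$

This is a linear combination of $K$-fold coincidences. It vanishes for $n<K$. By the arithmetic–geometric mean inequality, $|Z|\le W^K(n/K)^K$, which is at most $W^Ke^{2m}$ when $n=K+2m$.

On the sector $n=K$, the mean of $Z$ is that of the operator $\prod_l\hat a_{i_{2l-1}}^{\dagger2}\prod_l\hat a_{i_{2l}}^2$. By Eq. (1), this sector contributes

$$\kappa\prod_i\operatorname{sech}r_i\prod_{j=1}^K\tanh r_{i_j},$$

where $\kappa\ge1$ is a product of double factorials independent of $\boldsymbol x$. After division by $\kappa\delta^K$, it differs from the monomial by at most $(M/2+K/3)\delta^2\le\Gamma\theta$.

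Equation (9) gives $\theta=\varepsilon/(18\Gamma)\le e^{-5}$. By Eq. (10), the sectors $n>K$ contribute at most

$$W^K\theta^q\sum_{m\ge1}(e^2\theta)^m\le8W^K\theta^{q+1}$$

to $|\langle Z\rangle|$. In the same way, $\langle|Z|^2\rangle\le W^{2K}\theta^q\sum_{m\ge0}(e^4\theta)^m\le2W^{2K}\theta^q$.

Since $\Gamma=W^KM^q$, the readout $Y=\operatorname{Re}Z/(\kappa\delta^K)$ satisfies

$$|\langle Y\rangle-x_{i_1}\cdots x_{i_K}|\le9\Gamma\theta,\qquad\langle Y^2\rangle\le2\Gamma^2\theta^{-q}. \tag{16}$$

*General polynomial.* By the triangle inequality, the bounds in Eq. (16) also hold for any combination of monomials whose absolute coefficients sum to at most one. The bias is at most $\varepsilon/2$. With $\nu\ge\theta^{-q-2}$, the variance of the average is at most $2\Gamma^2\theta^2=\varepsilon^2/162$. The mean squared error is therefore below $\varepsilon^2$. ∎
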